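\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{{\bf P}^2}
\newcommand{\FF}{{\bf F}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{Absolute linear Harbourne constants for every number of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The absolute linear Harbourne constant $H(d)$ is the least Harbourne constant of an arrangement of $d$ lines in the projective plane over any field. Dumnicki, Harrer and Szpond computed it for $d\leq 31$ and conjectured its value for $q^2-q+2\leq d\leq q^2+q+1$, where $q$ is a prime power. We prove their conjecture and compute $H(d)$ for all the remaining $d$. We also show that for $d\geq32$ every extremal arrangement lies in the smallest finite Desarguesian plane that has at least $d$ lines.
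\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field and let $\cA$ be an arrangement of $d\geq2$ distinct lines in $\PP=\PP(K)$. A point is \emph{singular} if it lies on at least two lines of $\cA$. Let $s$ be the number of singular points, and let $m_P$ be the number of lines of $\cA$ through a singular point $P$. Counting pairs of lines gives $\sum_P m_P(m_P-1)=d(d-1)$. The \emph{Harbourne constant} of $\cA$ is
$$H(\cA)=\frac{d^2-\sum_P m_P^2}{s}=\frac{d-\sum_P m_P}{s}.$$
Its numerator is the self-intersection of the proper transform of $\cA$ on the blow-up of $\PP$ at the singular points.

These constants were introduced in \cite{BDHHLPS} in connection with the bounded negativity conjecture, and it is proved there that $H(\cA)\geq-4$ over the complex numbers. In positive characteristic no such bound exists, since the $q^2+q+1$ lines defined over $\FF_q$ have $H(\cA)=-q$. One is thus led to ask how negative an arrangement with a given number of lines can be. That is, one asks for the \emph{absolute linear Harbourne constant} $H(d)$, the minimum of $H(\cA)$ over all fields and all arrangements of $d$ lines.

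Szpond \cite{Sz} found $H(d)$ for $d\leq10$. Dumnicki, Harrer and Szpond \cite{DHS} found it for $d\leq 31$ and for $d=q^2+q+1$ with $q$ a prime power, and they gave upper and lower bounds in general. They also made a conjecture. Let $q$ be the least prime power with $d\leq q^2+q+1$, and put
$$N=q^2+q+1,\qquad i=N-d.$$
For $q\geq3$ their conjecture, after simplification, reads
\begin{equation}\label{conj}
-H(d)=\begin{cases}
dq/N&\text{if } 0\leq i\leq q-1,\\
(dq-1)/(N-1)&\text{if } i=q,\\
dq/(N-1)&\text{if } q+1\leq i\leq 2q-2,\\
(dq-2)/(N-2)&\text{if } i=2q-1.
\end{cases}
\end{equation}
It makes no prediction when $i\geq 2q$. This first happens for $d=32$, and since prime powers have density zero, it happens for almost all $d$.

We determine $H(d)$ in all the open cases. Let $j$ be the largest integer with $0\leq j\leq q$ and $jq-\binom j2\leq i$, and let
$$e=\max\Big\{0,\ j(q+1)-\binom j2-i\Big\}.$$
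Our main result, Theorem \ref{main}, is that
\begin{equation}\label{formula}
H(d)=-\frac{dq-e}{N-j}\qquad\text{for every } d\geq32,
\end{equation}
and that the minimum is attained only by arrangements which, in suitable coordinates over $\overline K$, consist of lines defined over $\FF_q$. For $i\leq 2q-1$ this is \eqref{conj}. Together with the values for $d\leq31$ in \cite{DHS}, it gives $H(d)$ for every $d$. The corresponding problem over a prescribed field, such as the complex numbers, is a different one, and we do not treat it.

Section \ref{finite} solves the problem for subsets of the lines of $\PP(\FF_q)$. Section \ref{fields} shows that a vector field on $\PP$ with sufficiently many invariant lines is the Frobenius vector field. Section \ref{general} uses this to force every extremal arrangement into a finite plane, and completes the proof.

\subsection{Examples and method}
The arrangements attaining \eqref{formula} are easy to describe. Choose $j$ points on a smooth conic in $\PP(\FF_q)$ and discard all the lines through them, except for the tangents at $e$ of the points. Then discard further lines arbitrarily until $d$ remain. The first values not covered by \eqref{conj} have $q=7$, and they are as follows.
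\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.4}
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|cccccccccccc}
d&32&33&34&35&36&37&38&39&40&41&42&43\\ \hline
j&5&4&4&4&3&3&3&3&2&2&2&2\\
e&5&2&3&4&0&1&2&3&0&0&0&1\\
\frac{dq-e}{N-j}&\frac{219}{52}&\frac{229}{53}&\frac{235}{53}&\frac{241}{53}&\frac{14}{3}&\frac{43}{9}&\frac{44}{9}&5&\frac{56}{11}&\frac{287}{55}&\frac{294}{55}&\frac{60}{11}
\end{array}
\end{equation}

The number $H(\cA)$ depends only on incidences, and the dual of an arrangement with $H(\cA)$ near the minimum is a linear space with few lines. There is an extensive combinatorial theory of such spaces; see \cite{EMSS, Me}. Counting alone, however, cannot be expected to prove \eqref{formula}. A projective plane of order $12$ would have $157$ lines and Harbourne constant $-12$, whereas \eqref{formula} gives $H(157)=-2040/181>-12$. A proof valid for all linear spaces would therefore show that no plane of order $12$ exists.

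We use the field as follows. If $H(\cA)$ is very negative, a Chern class computation produces a vector field of degree at most $q$ tangent to all the lines of $\cA$. The number of lines that such a field can leave invariant is governed by the inseparable degree of its Gauss map, and ours has so many that the Gauss map must be purely inseparable. This identifies it with $\sum x_k^q\,\partial/\partial x_k$, whose role for arrangements over $\FF_q$ is familiar from \cite{Zi, Yo}.

Extending the field does not change $H(\cA)$, so from now on $K$ is algebraically closed. We write
$$h(\cA)=-H(\cA),\qquad b(\cA)=\sum_P(m_P-1),$$
so that $h(\cA)=1+(b(\cA)-d)/s$. The letters $q,N,i,j,e$ always denote the functions of $d$ defined above, and we put $h_0=(dq-e)/(N-j)$. Note that $e\leq j$.

\section{Arrangements in a finite plane}\label{finite}

In this section $d\geq32$, so $q\geq7$, and $q=7$ exactly when $d\leq57$. We first record that $d$ cannot be much smaller than $N$.

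\begin{lem}\label{gap}
If $q\geq8$, then $d>2N/3$ and $j<q/2$.
\end{lem}

\begin{proof}
Let $q_0$ be the prime power preceding $q$, so that $d\geq q_0^2+q_0+2$. By Nagura's theorem \cite{Na}, for every $x\geq25$ there is a prime between $x$ and $6x/5$. Hence for $q_0\geq25$ we have $q\leq 6q_0/5$ and $d>\frac{25}{36}N>\frac23N$. The other pairs $(q_0,q)$ are
$$(7,8),\ (8,9),\ (9,11),\ (11,13),\ (13,16),\ (16,17),\ (17,19),\ (19,23),\ (23,25),$$
and each satisfies $3(q_0^2+q_0+2)>2(q^2+q+1)$.

It follows that $i<N/3$. The function $tq-t(t-1)/2$ is increasing for $0\leq t\leq q$, and at $t=q/2$ it equals $3q^2/8+q/4\geq N/3$. Thus $j<q/2$.
\end{proof}

\begin{prop}\label{inplane}
The maximum of $h(\cA)$ over all arrangements $\cA$ of $d$ lines defined over $\FF_q$ is $h_0$. Moreover $h_0\geq dq/N$.
\end{prop}

\begin{proof}
Call a point of $\PP(\FF_q)$ \emph{light} if it lies on at most one line of $\cA$. Suppose there are $u$ light points, $v$ of which lie on a line of $\cA$. Then $s=N-u$ and $\sum_P m_P=d(q+1)-v$, so
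$$h(\cA)=\frac{dq-v}{N-u}.$$
Take any $t$ light points, and suppose that $w$ of them lie on a line of $\cA$. At least $t(q+1)-\binom t2$ lines defined over $\FF_q$ contain one of these $t$ points, and at most $w$ of those lines belong to $\cA$. Hence
$$i\geq t(q+1)-\binom t2-w\geq tq-\binom t2.$$
We have $j<q$, by Lemma \ref{gap} if $q\geq8$, and because $j\leq5$ if $q=7$. So $t=j+1$ is impossible, which means that $u\leq j$. Taking $t=u$ gives $v\geq e_u$, where $e_u=\max\{0,u(q+1)-\binom u2-i\}$. Therefore
\begin{equation}\label{maxu}
h(\cA)\leq\max_{0\leq u\leq j}\frac{dq-e_u}{N-u}.
\end{equation}

We claim that the largest term is the one with $u=j$, which is $h_0$. If $d\geq33$, then $eN\leq dq$. This follows from Lemma \ref{gap} when $q\geq8$, and from $e\leq4$ and $4\cdot57\leq7\cdot33$ when $q=7$. So for $u<j$ we have
$$\frac{dq-e_u}{N-u}\leq\frac{dq}{N-j+1}\leq\frac{dq-e}{N-j}.$$
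If $d=32$, the term with $u=4$ is $223/53$, and those with $u\leq3$ are at most $224/54$. Both numbers are less than $h_0=219/52$. This proves the claim. The term with $u=0$ now shows that $h_0\geq dq/N$.

To attain $h_0$, choose $j$ points of a smooth conic in $\PP(\FF_q)$. Exactly $j(q+1)-\binom j2$ lines defined over $\FF_q$ contain at least one of them. Delete all of these lines except the tangents at $e$ of the points. By the definition of $e$ we have deleted at most $i$ lines. Delete others until $d$ lines remain. The chosen points are light, so $u=j$ and $v\leq e$, and therefore $h(\cA)\geq h_0$.
\end{proof}

The next two inequalities will be used to exclude all other arrangements.

\begin{lem}\label{numerics}
We have
$$h_0>\frac{d^2}{(q+3)d-q^2-3q-3}>0\qquad\text{and}\qquad h_0>1+\frac{d}{2\sqrt{d-q}}.$$
\end{lem}

\begin{proof}
Suppose $q=7$. For $d\geq32$, both $d^2/(10d-73)$ and $1+d/(2\sqrt{d-7})$ are positive and at most $1+d/10$. The inequality $h_0>1+d/10$ can be read off from \eqref{table} for $d\leq43$, and it follows from $h_0\geq7d/57$ for $d\geq44$.

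Now suppose $q\geq8$. By Proposition \ref{inplane} it suffices to prove the inequalities with $dq/N$ in place of $h_0$. By Lemma \ref{gap},
\begin{align*}
q\big((q+3)d-q^2-3q-3\big)-Nd&=(2q-1)d-q(q^2+3q+3)\\
&>\tfrac13(q^3-7q^2-7q-2)>0,
\end{align*}
which gives the first. The same lemma gives $d>2q^2/3\geq16q/3$ and $d-q>(2q^2-q)/3>(3q/4)^2$. Hence
$$\frac1d+\frac1{2\sqrt{d-q}}<\frac{3}{16q}+\frac{2}{3q}=\frac{41}{48q}<\frac{64}{73q}\leq\frac qN,$$
which gives the second.
\end{proof}

\section{Vector fields with many invariant lines}\label{fields}

Let $T$ be the tangent bundle of $\PP$. A \emph{vector field of degree $r$} is a global section of $T(r-1)$. By the Euler sequence, it is represented by a triple $\theta=(\theta_0,\theta_1,\theta_2)$ of forms of degree $r$, which is unique up to adding a polynomial multiple of $x=(x_0,x_1,x_2)$. We regard $\theta$ as a map $K^3\to K^3$. The zeros of the field are the points where $x$ and $\theta(x)$ are linearly dependent. A line is \emph{invariant} if $\theta$ maps the corresponding plane in $K^3$ into itself. Equivalently, the line spanned by $y,z\in K^3$ is invariant if the binary form
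$$\sigma_{y,z}(\mu,\lambda)=\det\big(y,\,z,\,\theta(\mu y+\lambda z)\big)$$
of degree $r$ is zero. Through a point which is not a zero there is at most one invariant line. In particular, only the zero field leaves every line invariant.

In characteristic zero, the first assertion below is the classical bound $3r$ coming from the inflection curve \cite{AGL, Pe}. In positive characteristic that curve may vanish identically, and we pass to a higher order of contact. The same idea underlies the St\"ohr--Voloch bound for curves \cite{SV}, and the link between order of contact and inseparability is modelled on a theorem of Hefez and Kleiman \cite{HK}.

\begin{prop}\label{contact}
Let $\theta$ be a vector field of degree $r\geq1$ with finitely many zeros. There is a divisor $\varepsilon$ of $r$, equal to $1$ or to a power of $\operatorname{char}(K)$, with the following properties.
\begin{enumerate}
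\item The field $\theta$ has at most $(\varepsilon+2)(r-1)+3$ invariant lines.
\item If $\varepsilon=r>1$, then $\theta$ is represented by $Ax^{(r)}$ for a constant $3\times3$ matrix $A$, where $x^{(r)}=(x_0^r,x_1^r,x_2^r)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U$ be the set of lines which are not invariant and contain no zero of $\theta$. It is a nonempty open subset of the dual plane, on which we use coordinates $\ell=(\ell_0,\ell_1,\ell_2)$. Let $Y\subset\PP\times U$ be the subscheme defined by
$$\ell\cdot x=0,\qquad \ell\cdot\theta(x)=0.$$
The fiber of $Y$ over a line is the divisor cut on that line by $\sigma$, so $Y\to U$ is finite and flat of degree $r$. On the other hand, away from the zeros of $\theta$ these are two independent linear equations for $\ell$. So the first projection identifies $Y$ with a nonempty open subscheme of $\PP$, and $Y\to U$ with the Gauss map, which sends $x$ to the line spanned by $x$ and $\theta(x)$. In particular $Y$ is integral.

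Let $\varepsilon$ be the inseparable degree of the extension $K(Y)/K(U)$. Since the generic fiber of $Y\to U$ is integral, the form $\sigma$ of the generic line is irreducible over $K(U)$, and each of its roots has multiplicity exactly $\varepsilon$.

(1) Write
$$\det\big(x,\,\theta(x),\,\theta(x+\lambda\theta(x))\big)=\sum_{k=0}^r\Phi_k(x)\lambda^k.$$
Then $\Phi_k$ is a form of degree $1+r+(r-k)+kr=(k+2)(r-1)+3$. The left side is $\sigma_{x,\theta(x)}(1,\lambda)$. When $x$ is the generic point of $\PP$, the line spanned by $x$ and $\theta(x)$ is the generic line, so the root $\lambda=0$ has multiplicity exactly $\varepsilon$. Thus $\Phi_\varepsilon\neq0$. If $x$ lies on an invariant line, then all three vectors in the determinant lie in the corresponding plane. Hence $\Phi_\varepsilon$ vanishes on every invariant line, which proves (1).

(2) Here $r$ is a power of the characteristic. Let $\mathcal S$ be the tautological bundle of rank two on the dual plane, given by
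$$0\to\mathcal S\to\cO^3\xrightarrow{\ \ell\ }\cO(1)\to0.$$
Restricting $\ell\cdot\theta(x)$ to the fibers of $\mathcal S$ gives a section $\sigma$ of $\operatorname{Sym}^r(\mathcal S^*)(1)$. The $r$-th powers of linear forms span a subbundle $\mathcal P$ of $\operatorname{Sym}^r(\mathcal S^*)$, isomorphic to the pullback of $\mathcal S^*$ by the $r$-th power Frobenius map. It sits in an exact sequence
$$0\to\cO(-r)\to\cO^3\to\mathcal P\to0,$$
in which the basis of $\cO^3$ maps to $x_0^r,x_1^r,x_2^r$. Since $\varepsilon=r$, the form $\sigma$ has only one root on the generic line. So $\sigma$ lies in $\mathcal P(1)$ generically, and hence everywhere. Line bundles on the plane have no first cohomology, so $\sigma$ lifts to a section of $\cO(1)^3$. This means that there is a matrix $A$ with $\ell\cdot\theta(x)=\ell\cdot Ax^{(r)}$ whenever $\ell\cdot x=0$. Then $\theta-Ax^{(r)}$ leaves every line invariant, so it represents the zero field.
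\end{proof}

\begin{cor}\label{frobenius}
Let $\theta$ be a vector field of degree $r\geq1$ with finitely many zeros. Then one of the following holds.
\begin{enumerate}
\item The field $\theta$ has at most $\binom{r+2}2$ invariant lines, and at most $3r$ if $r$ is prime.
\item We have $r>1$, the number $r$ is a power of $\operatorname{char}(K)$, and in suitable coordinates the invariant lines are exactly the lines defined over $\FF_r$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\varepsilon$ be as in Proposition \ref{contact}. If $r=1$, there are at most three invariant lines. If $\varepsilon<r$, then $\varepsilon\leq r/2$, so there are at most $(r/2+2)(r-1)+3=\binom{r+2}2$ invariant lines. If in addition $r$ is prime, then $\varepsilon=1$ and there are at most $3r$. So we may assume that $\varepsilon=r>1$ and $\theta=Ax^{(r)}$. This is a semilinear map of $K^3$.

Suppose $A$ is invertible. By Lang's theorem \cite{La} we can write $A=g\,(g^{(r)})^{-1}$ with $g\in\operatorname{GL}_3(K)$, where $g^{(r)}$ is obtained by raising the entries of $g$ to the $r$-th power. After changing coordinates by $g$ we have $\theta=x^{(r)}$. A line is then invariant if and only if it is preserved by the Frobenius map, so (2) holds.

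Suppose $A$ is singular. Since $\theta$ has finitely many zeros, $A$ has rank two, and the kernel of $\theta$ is spanned by a vector $y$. An invariant line not containing $y$ must equal the image of $\theta$, so there is at most one such line. The invariant lines through $y$ lie on the curve $\det(y,x,\theta(x))=0$, which has degree $r+1$. This determinant is not identically zero, since otherwise every line through $y$ would be invariant, contrary to Proposition \ref{contact}(1). So there are at most $r+2$ invariant lines, and (1) holds.
\end{proof}

\section{Arrangements over an arbitrary field}\label{general}

In this section $\cA$ is any arrangement of $d\geq2$ lines, and $b=b(\cA)$. We start with two elementary upper bounds for $h(\cA)$.

\begin{lem}\label{bounds}
\begin{enumerate}
\item We have $h(\cA)\leq d^2/(b+d)$.
\item If some line of $\cA$ contains $k$ singular points, then $h(\cA)<1+d/(2\sqrt k)$.
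\end{enumerate}
\end{lem}

\begin{proof}
We use $h(\cA)=1+(b-d)/s$ and $\sum_P(m_P-1)^2=d^2-d-b$.

(1) If $b\leq d$, then $h(\cA)\leq1\leq d^2/(b+d)$. Suppose $b>d$. The Cauchy--Schwarz inequality gives $b^2\leq s(d^2-d-b)$, so
$$h(\cA)\leq1+\frac{(b-d)(d^2-d-b)}{b^2}=\frac{d^2(b-d+1)}{b^2}.$$
It remains to note that $(b-d+1)(b+d)=b^2-(d^2-d-b)\leq b^2$.

(2) Let $L$ be the line. Since $\sum_{P\in L}(m_P-1)=d-1$, we have
$$b-d<\sum_{P\notin L}(m_P-1)\leq d\sqrt{s-k}\leq\frac{ds}{2\sqrt k},$$
by the Cauchy--Schwarz inequality and $2\sqrt{k(s-k)}\leq s$.
\end{proof}

Next we show that a small value of $b$ produces a vector field of small degree. Over the complex numbers this follows from the bound of du Plessis and Wall on the total Tjurina number \cite{dPW}. We include a proof valid in every characteristic. It uses the deletion sequence (compare \cite{Sc}) and Schwarzenberger's inequality \cite{Sw}.

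\begin{lem}\label{existence}
Let $t$ be an integer with $0\leq t\leq(d-1)/2$. If $b<t(d-1-t)+d-1$, then some nonzero vector field of degree less than $t$ leaves every line of $\cA$ invariant.
\end{lem}

\begin{proof}
Let $T_\cA$ be the kernel of the map from $T$ to the direct sum of the normal bundles of the lines of $\cA$. It is reflexive of rank two, and hence locally free. Put $E=T_\cA(-1)$. The sections of $E(r)$ are the vector fields of degree $r$ leaving every line of $\cA$ invariant. We claim that
$$c_1(E)=1-d,\qquad c_2(E)=b-d+1.$$
These formulas hold for the empty arrangement, for which $E=T(-1)$ and $b=d=0$. Let $L\in\cA$ contain $k$ singular points, and let $E'$ be the bundle attached to $\cA\setminus\{L\}$. Restriction to $L$ maps $T_\cA$ to the sheaf of vector fields on $L$ vanishing at these $k$ points. This map is onto: near a singular point, the radial field centered there is tangent to all the lines through it, and elsewhere surjectivity is clear. The kernel consists of the fields divisible by the equation of $L$. So we have an exact sequence
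$$0\to E'(-1)\to E\to\cO_L(1-k)\to0,$$
which gives $c_1(E)=c_1(E')-1$ and $c_2(E)=c_2(E')+k-1$. Adding $L$ increases $b$ by $k$, so the claim follows by induction.

Let $r\geq0$ be least with $H^0(E(r))\neq0$, and suppose that $r\geq t$. We show that $c_2(E)\geq t(d-1-t)$, which contradicts the hypothesis.

If $r\leq(d-1)/2$, take a nonzero section of $E(r)$. By minimality it has finitely many zeros, so $c_2(E(r))\geq0$. That is,
$$c_2(E)\geq r(d-1-r)\geq t(d-1-t).$$
If $r>(d-1)/2$, then $E$ is stable. Hence $h^0(E^*\otimes E)=1$ and $h^2(E^*\otimes E)=h^0(E^*\otimes E(-3))=0$. By Riemann--Roch,
$$4+c_1(E)^2-4c_2(E)=\chi(E^*\otimes E)\leq1,$$
so $c_2(E)>(d-1)^2/4\geq t(d-1-t)$.
\end{proof}

\begin{prop}\label{structure}
Suppose that the lines of $\cA$ are not all concurrent. Let $t\geq2$ be an integer such that either $d>\binom{t+2}2$, or $t$ is prime and $d>\max\{3t,\binom{t+1}2+1\}$. Then one of the following holds:
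\begin{enumerate}
\item $b\geq(t+2)d-t^2-3t-3$;
\item some line of $\cA$ contains at least $d-t$ singular points;
\item there is a power $r$ of $\operatorname{char}(K)$ with $1<r\leq t$ such that, in suitable coordinates, all the lines of $\cA$ are defined over $\FF_r$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume that (1) and (2) fail. Either hypothesis on $d$ gives $d\geq2t+3$, and the failure of (1) says that $b<(t+1)(d-t-2)+d-1$. By Lemma \ref{existence}, applied with $t+1$, some nonzero vector field of degree at most $t$ leaves every line of $\cA$ invariant. Write it as $f\theta$, where $f$ is a form and $\theta$ is a vector field with finitely many zeros. Let $r$ be the degree of $\theta$. Then $f$ has degree at most $t-r$, so the set $\cA'$ of lines of $\cA$ invariant under $\theta$ satisfies
\begin{equation}\label{many}
|\cA'|\geq d-t+r.
\end{equation}

If $r=0$, then $\theta$ is a constant vector and the lines of $\cA'$ pass through the corresponding point. Some line of $\cA$ misses that point, and it meets the lines of $\cA'$ in at least $d-t$ distinct points. This is (2). So $r\geq1$, and Corollary \ref{frobenius} applies.

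Suppose that the first case of the corollary holds. Then $d\leq t-r+\binom{r+2}2$ by \eqref{many}. The right side increases with $r$. It equals $\binom{t+2}2$ for $r=t$, and it is at most $\binom{t+1}2+1$ for $r<t$. If $r=t$ is prime, we also have $d\leq3t$. Under either hypothesis on $d$ this is a contradiction.

Thus $r>1$ is a power of $\operatorname{char}(K)$, and we may assume that the lines of $\cA'$ are defined over $\FF_r$. Suppose that some $L\in\cA$ is not. Then $L$ contains at most one $\FF_r$-point. At most $r+1$ lines of $\cA'$ pass through that point, and at most one passes through any other point of $L$. By \eqref{many}, $L$ contains at least $|\cA'|-r\geq d-t$ singular points, which again is (2). So (3) holds.
\end{proof}

\begin{thm}\label{main}
Let $d\geq32$, let $q$ be the least prime power with $d\leq q^2+q+1$, and put $i=q^2+q+1-d$. Let $j$ be the largest integer with $0\leq j\leq q$ and $jq-\binom j2\leq i$, and put $e=\max\{0,j(q+1)-\binom j2-i\}$. Then
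$$H(d)=-\frac{dq-e}{q^2+q+1-j}.$$
If an arrangement of $d$ lines over an algebraically closed field $K$ attains this value, then $q$ is a power of $\operatorname{char}(K)$, and in suitable coordinates all of its lines are defined over $\FF_q$.
\end{thm}

\begin{proof}
By Proposition \ref{inplane} there is an arrangement of $d$ lines with $h(\cA)=h_0$. Now let $\cA$ be any arrangement of $d$ lines with $h(\cA)\geq h_0$. Its lines are not all concurrent, since otherwise $h(\cA)=0$.

We may apply Proposition \ref{structure} with $t=q$. Indeed, for $q\geq8$ Lemma \ref{gap} gives $d>2N/3>\binom{q+2}2$, and for $q=7$ we have $d\geq32>\max\{21,29\}$. In case (1) of that proposition, Lemmas \ref{bounds}(1) and \ref{numerics} give
$$h(\cA)\leq\frac{d^2}{(q+3)d-q^2-3q-3}<h_0.$$
In case (2), Lemmas \ref{bounds}(2) and \ref{numerics} give
$$h(\cA)<1+\frac{d}{2\sqrt{d-q}}<h_0.$$
So case (3) holds: in suitable coordinates the lines of $\cA$ are defined over $\FF_r\subset K$ for some $r\leq q$. Then $d\leq r^2+r+1$, so $r=q$ by the choice of $q$. Proposition \ref{inplane} now gives $h(\cA)=h_0$.
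\end{proof}

\begin{cor}
The conjecture \eqref{conj} of Dumnicki, Harrer and Szpond is true.
\end{cor}

\begin{proof}
The cases with $d\leq31$ are in \cite{DHS}. For $d\geq32$ we apply Theorem \ref{main}. In the four ranges of \eqref{conj}, the pair $(j,e)$ equals $(0,0)$, $(1,1)$, $(1,0)$ and $(2,2)$, respectively.
\end{proof}

\end{document}
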